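\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rad{\operatorname{rad}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\silt{\operatorname{\mathsf{silt}}}
\def\Kb{\mathsf{K^b}}
\def\ol{\overline}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Triangular matrix algebras]{An elementary classification of $\tau$-tilting finite triangular matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Aihara and Honma.
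First, we show that tensoring with a local algebra does not change the silting poset, without assuming silting-discreteness.
Second, we reprove their classification of $\tau$-tilting finite triangular matrix algebras of size at least three.
The finite cases follow from an orbit count and two quadratic inequalities, and the infinite cases from four lines in a plane.
\end{abstract}
\maketitle

\section{Introduction}

There are two basic finiteness conditions in silting theory.
An algebra is \emph{$\tau$-tilting finite} if it has finitely many basic two-term silting complexes up to isomorphism \cite{AIR, DIJ}, and \emph{silting-discrete} if the same holds in every bounded range of degrees \cite{Ai}.
Aihara and Honma \cite{AH} studied these conditions for the algebra $T_n(\Lambda)\simeq\Lambda\otimes_KK\overrightarrow{A_n}$ of upper triangular $n\times n$ matrices over an algebra $\Lambda$.
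The purpose of this paper is to simplify the proof of their classification \cite[Theorem 4]{AH}, together with that of the theorem which covers local algebras \cite[Theorem 1]{AH}.
The two new proofs are independent of each other.

We begin with local algebras. Write $\silt\Lambda$ for the poset of basic silting complexes over $\Lambda$, taken up to isomorphism.

\begin{maintheorem}[Theorem \ref{local}]
For every algebra $\Lambda$ and every local algebra $R$, the functor $-\otimes_KR$ gives an isomorphism of posets $\silt\Lambda\to\silt(\Lambda\otimes_KR)$.
Hence $\Lambda\otimes_KR$ is silting-discrete if and only if $\Lambda$ is.
\end{maintheorem}

In \cite{AH} this is proved for silting-discrete $\Lambda$, by following paths of mutations and applying a criterion for silting-discreteness.
For commutative $R$ and arbitrary $\Lambda$, it is a case of the base change theorems of Gnedin \cite{G} and Fushimi \cite{F}, in a line of work going back to Rickard \cite{R}.
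Here $R$ need not be commutative.
We show directly that a presilting complex is induced from its own reduction modulo $\rad R$, so no complex has to be mutated or lifted.

Our principal goal is the classification in the nonlocal case.

\begin{maintheorem}[Theorem \ref{main}]
Let $n\geq3$, and let $\Lambda$ be a basic, ring-indecomposable, nonlocal algebra with no loop in its Gabriel quiver.
Then $T_n(\Lambda)$ is $\tau$-tilting finite exactly in the following cases:
\begin{enumerate}[\rm(a)]
\item $n=4$ and $\Lambda\simeq K\overrightarrow{A_2}$;
\item $n=3$, and $\Lambda$ is Nakayama and has two simple modules;
\item $n=3$, and $\Lambda$ is Nakayama and satisfies $\rad^2\Lambda=0$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{AH} draws on the following results:
\begin{itemize}
\item the work of Leszczy\'nski and Skowro\'nski on the representation type of tensor products \cite{LS2};
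\item the representation type of commutative ladders \cite{LS1, EH, AHMW};
\item the Happel--Vossieck list of tame concealed algebras \cite{HV};
\item Wang's theorem on strongly simply-connected algebras \cite{W};
\item the reduction theorem of Eisele, Janssens and Raedschelders \cite{EJR}.
\end{itemize}
The later treatment of the simply-connected case by Miyamoto and Wang \cite[Section 3]{MW} also relies on \cite{LS1, LS2, HV, W}.

We use none of these.
Beyond textbook material, we need only the characterization of $\tau$-tilting finiteness by bricks \cite{DIJ}.
The idea is to regard a $T_n(\Lambda)$-module as a chain $M_1\to\cdots\to M_n$ of $\Lambda$-modules and to fix the modules $M_j$ themselves, rather than their dimension vectors.
The maps then range over a vector space, since there are no relations left to satisfy, and Tits' orbit count applies as it does for a quiver.
It remains to check that a quadratic form is positive on nonnegative vectors, which we do with the identities \eqref{id3} and \eqref{id4}.
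For the converse, we write down infinitely many bricks.

All algebras and modules below are finite dimensional over an algebraically closed field $K$, and modules are right modules.
The quiver $1\to2\to\cdots\to n$ is denoted by $\overrightarrow{A_n}$.

\section{Tensor products with local algebras}

This section proves the first theorem.
Recall that for $X,Y\in\Kb(\proj\Lambda)$, one writes $X\geq Y$ when $\Hom_\Lambda(X,Y[i])=0$ for all $i>0$; here morphisms of complexes are taken up to homotopy.
We call $X$ \emph{presilting} if $X\geq X$, and \emph{silting} if it also generates $\Kb(\proj\Lambda)$ as a thick subcategory.
The relation $\geq$ is a partial order on $\silt\Lambda$ \cite[Theorem 2.11]{AI}.
Silting-discreteness means that $\{X\in\silt\Lambda\mid \Lambda\geq X\geq\Lambda[m]\}$ is finite for each $m>0$.

Let $R$ be a local algebra with radical $J$, so that $R/J=K$, and put $\Gamma:=\Lambda\otimes_KR$.
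Then $\Lambda$ is both a subalgebra and a factor algebra of $\Gamma$.
For $U\in\Kb(\proj\Gamma)$, put $\ol U:=U/UJ\in\Kb(\proj\Lambda)$, and let $\pi:U\to\ol U$ be the projection.

\begin{lemma}\label{induced}
If $U$ is presilting, then $U\simeq\ol U\otimes_KR$.
\end{lemma}
\begin{proof}
The terms of $U$ are projective over $R$, so $UJ^k/UJ^{k+1}\simeq U\otimes_R(J^k/J^{k+1})$.
As an $R$-bimodule, $J^k/J^{k+1}$ is a direct sum of copies of $K$.
Thus the complex $UJ$ of $\Gamma$-modules has a finite filtration with all factors isomorphic to $\ol U$.
Let $A$ be $\Gamma$ or $\Lambda$, and let $P\in\Kb(\proj A)$.
The functor $\Hom_A(P,-)$ takes short exact sequences of complexes to long exact sequences.
So $\Hom_A(P,UJ[i+1])$ vanishes whenever $\Hom_A(P,\ol U[i+1])$ does, and
\begin{equation}\label{lift}
\Hom_A(P,\ol U[i+1])=0\ \Longrightarrow\ \Hom_A(P,U[i])\to\Hom_A(P,\ol U[i])\text{ is onto}.
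\end{equation}

First take $A=\Gamma$ and $P=U$.
The space $\Hom_\Gamma(U,\ol U[i])=\Hom_\Lambda(\ol U,\ol U[i])$ is zero for large $i$.
Since $U$ is presilting, \eqref{lift} and descending induction show that it is zero for all $i>0$.

We may therefore apply \eqref{lift} with $A=\Lambda$, $P=\ol U$ and $i=0$.
This gives a $\Lambda$-linear chain map $\sigma:\ol U\to U$ with $\pi\sigma$ homotopic to the identity.
The homotopy lifts along $\pi$ by projectivity, so we can arrange that $\pi\sigma=\mathrm{id}$.
Now $x\otimes r\mapsto\sigma(x)r$ is a $\Gamma$-linear chain map $\ol U\otimes_KR\to U$ which is the identity modulo $J$.
It is surjective by Nakayama's lemma.
It is then bijective, because the terms of $U$ are free over $R$ and so the dimensions agree.
\end{proof}

The descending induction replaces the K\"unneth and Nakayama argument used over commutative rings in \cite{G}.
The rest is formal, and starts in the same way as the proof of \cite[Theorem 2.1]{AH}.

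\begin{theorem}\label{local}
The functor $F:=-\otimes_KR$ gives an isomorphism of posets $\silt\Lambda\to\silt\Gamma$.
Hence $\Gamma$ is silting-discrete if and only if $\Lambda$ is.
\end{theorem}
\begin{proof}
We have $\Hom_\Gamma(FX,FY[i])\simeq\Hom_\Lambda(X,Y[i])\otimes_KR$.
So $X\geq Y$ is equivalent to $FX\geq FY$.
Also, $F$ preserves indecomposability, since a tensor product of local algebras over $K$ is local.
As $\ol{FX}\simeq X$, the functor $F$ is injective on isomorphism classes, and $X$ is basic if and only if $FX$ is.
The triangle functors $F$ and $U\mapsto\ol U$ exchange $\Lambda$ and $\Gamma$, so $X$ generates if and only if $FX$ does.
Thus $F$ embeds the poset $\silt\Lambda$ into $\silt\Gamma$, and the embedding is surjective by Lemma \ref{induced}.
The last assertion follows from $F(\Lambda[m])=\Gamma[m]$.
\end{proof}

\section{Triangular matrix algebras with finitely many bricks}

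In this section we prove the finiteness needed for the classification.
A \emph{brick} is a module whose endomorphism algebra is $K$.
We use the following theorem of Demonet, Iyama and Jasso \cite[Theorem 4.2]{DIJ} without further mention:
\emph{an algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism.}

We also recall two facts from \cite[V.3]{ASS}.
A basic ring-indecomposable algebra is Nakayama if and only if its quiver is some $\overrightarrow{A_r}$ or an oriented cycle.
In that case, every indecomposable module is a quotient of an indecomposable projective module, and is uniserial.

A $T_n(\Lambda)$-module is a chain $M_1\to\cdots\to M_n$ of $\Lambda$-homomorphisms, and a morphism of chains is a family of $\Lambda$-homomorphisms making all squares commute.
Put $[X,Y]:=\dim_K\Hom_\Lambda(X,Y)$ and
\[
q:=\sum_{j=1}^n[M_j,M_j]-\sum_{j=1}^{n-1}[M_j,M_{j+1}].
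\]
If $\Lambda$ is representation-finite, then $q$ is an integral quadratic form in finitely many variables, namely the multiplicities of the indecomposable $\Lambda$-modules in $M_1,\dots,M_n$.
The next lemma is Tits' argument for quivers (see \cite{BGP}), in the form familiar for bimodule problems (see \cite{BDF}).

\begin{lemma}\label{orbit}
Let $\Lambda$ be representation-finite.
If $q$ is positive at every nonzero vector with nonnegative real coordinates, then $T_n(\Lambda)$ is $\tau$-tilting finite.
\end{lemma}
\begin{proof}
Suppose that there is a brick with terms $M_1,\dots,M_n$.
The isomorphism classes of chains with these terms are the orbits of $G:=\prod_j\Aut_\Lambda(M_j)$ on the vector space $E:=\prod_j\Hom_\Lambda(M_j,M_{j+1})$, and $\dim G-\dim E=q\geq1$.
A brick has stabilizer $K^\times$, so its orbit has dimension $\dim G-1\geq\dim E$.
Hence $q=1$ and the orbit is dense.
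Orbits are open in their closures, so there is only one dense orbit.
Thus a brick is determined by its terms.

By compactness and homogeneity, there is $\varepsilon>0$ with $q(x)\geq\varepsilon|x|^2$ for all nonnegative vectors $x$.
So $q=1$ leaves finitely many choices for the terms.
\end{proof}

We apply this lemma twice.

\begin{proposition}\label{three}
If $\Lambda$ is a basic ring-indecomposable Nakayama algebra with $\rad^2\Lambda=0$, then $T_3(\Lambda)$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
A linear Nakayama algebra of this kind is a factor algebra of a cyclic one.
So we may assume that the quiver has vertices $i\in\mathbb Z/r\mathbb Z$ and arrows $i\to i+1$.
The indecomposable modules are the simple modules $S_i$ and their projective covers $P_i$, where $P_i$ has length two and socle $S_{i+1}$.

Let $h_j$ and $u_j$ be the vectors whose $i$th coordinates are the multiplicities of $S_i$ and $P_i$ as summands of $M_j$.
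Let $v_j$ be the cyclic shift of $u_j$ given by $(v_j)_{i+1}=(u_j)_i$, and note that $u_j\cdot u_k=v_j\cdot v_k$.
The dimension vectors of $M_j$, of its top and of its socle are
\[
d_j:=h_j+u_j+v_j,\qquad t_j:=h_j+u_j,\qquad s_j:=h_j+v_j.
\]
Since $[S_i,M_k]=(s_k)_i$ and $[P_i,M_k]=(d_k)_i$, we have $[M_j,M_k]=t_j\cdot s_k+u_j\cdot u_k$.
This can be rewritten as
\begin{align*}
[M_j,M_k]&=d_j\cdot s_k-v_j\cdot h_k=t_j\cdot d_k-h_j\cdot u_k,\\
2[M_j,M_j]&=|d_j|^2+|h_j|^2=|s_j|^2+|t_j|^2+2u_j\cdot v_j.
\end{align*}
Use the first expressions for $[M_1,M_2]$, $[M_1,M_1]$ and $[M_3,M_3]$, and the second ones for $[M_2,M_3]$ and $[M_2,M_2]$.
We obtain
\begin{equation}\label{id3}
2q=|d_1-s_2|^2+|d_3-t_2|^2+|h_1|^2+|h_3|^2+2(u_2\cdot v_2+v_1\cdot h_2+u_3\cdot h_2).
\end{equation}

For nonnegative real vectors $h_j$ and $u_j$, each term is nonnegative.
Suppose that all terms vanish.
Then $h_1=h_3=0$ and
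\[
u_1+v_1=h_2+v_2,\qquad u_3+v_3=h_2+u_2.
\]
As $v_1\cdot h_2=0$, the first equation gives $h_2\leq u_1$ coordinatewise.
It then gives $v_1\leq v_2$, that is, $u_1\leq u_2$.
So $h_2\leq u_1\leq u_2$, and in the same way the second equation gives $h_2\leq v_3\leq v_2$.
Now $u_2\cdot v_2=0$ forces $h_2=0$.
Then $u_1$ is bounded by both $u_2$ and $v_2$, so $u_1=0$ and $v_1=0$.
The two equations now show that all remaining vectors are zero.
Thus Lemma \ref{orbit} applies.
\end{proof}

\begin{proposition}\label{four}
The algebra $T_4(K\overrightarrow{A_2})$ is $\tau$-tilting finite.
\end{proposition}
\begin{proof}
The indecomposable $K\overrightarrow{A_2}$-modules are the terms of the nonsplit exact sequence $0\to S\to P\to S'\to0$, with $S$ and $S'$ simple.
Let $a_j,b_j,c_j$ be the multiplicities of $S,P,S'$ as summands of $M_j$. Then
\[
[M_j,M_k]=a_ja_k+b_jb_k+c_jc_k+a_jb_k+b_jc_k.
\]
Put $x:=a_3+b_3-a_2$, $y:=b_2+c_2-c_3$ and $w:=b_2b_3-a_2b_2-b_3c_3$.
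Expanding the squares, one checks that
\begin{equation}\label{id4}
\begin{aligned}
2q={}&(a_1-a_2)^2+(a_1+b_1-b_2)^2+(b_1+c_1-c_2)^2+c_1^2\\
&+(c_4-c_3)^2+(c_4+b_4-b_3)^2+(b_4+a_4-a_3)^2+a_4^2\\
&+x^2+y^2-2w.
\end{aligned}
\end{equation}
Let the twelve variables be nonnegative real numbers.
If $w>0$, then $b_3>a_2$ and $b_2>c_3$, so $x,y>0$ and
\[
w=(b_3-a_2)(b_2-c_3)-a_2c_3\leq xy,
\]
with equality only if $a_3=c_2=0$.
Hence the last line of \eqref{id4} is nonnegative whatever the sign of $w$, and $q\geq0$.

Suppose that $q=0$, so that all three lines vanish.
The first two give $b_2=a_2+c_2$ and $b_3=a_3+c_3$, whence
\[
x+y=2(a_3+c_2).
\]
If $w>0$, then $2xy\leq x^2+y^2=2w$ forces $w=xy$, and so $a_3=c_2=0$.
This contradicts $x+y>0$.
Therefore $w\leq0$, and the last line gives $x=y=w=0$.
It follows that $a_3=c_2=0$ and $a_2=b_2=b_3=c_3$.
This common value is zero, since $0=w=-b_2^2$.
The first two lines now show that the other six variables vanish.
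Thus Lemma \ref{orbit} applies.
\end{proof}

\section{The classification of higher triangular matrix algebras}

From now on, $\Lambda=KQ/I$, where $Q$ is a connected quiver without loops and $I$ is an admissible ideal.

We first construct infinitely many bricks from the classical family of four lines in a plane.
The obstructions themselves are known: they appear as tame concealed factor algebras in \cite{AHMW, AH, MW}, and explicit families of modules over commutative grids are given in \cite{BE}.
The description by four lines lets us verify them all at once.

\begin{lemma}\label{lines}
The algebra $T_n(\Lambda)$ is $\tau$-tilting infinite in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $n\geq5$ and $Q$ has an arrow $i\to j$;
\item $n\geq4$ and $Q$ has a path $i\to j\to k$, possibly with $i=k$;
\item $n\geq3$ and a path algebra of type $A_3$, with any orientation, is a factor algebra of $\Lambda$.
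\end{enumerate}
\end{lemma}
\begin{proof}
Since chains can be extended by zeros, we may take $n=5,4,3$, respectively.
For $\lambda\in K$, let $L_1,L_2,L_3,L_4$ be the lines in $V:=K^2$ spanned by $(1,0)$, $(0,1)$, $(1,1)$, $(1,\lambda)$.
We define a chain $M(\lambda)$ by one of the diagrams below.
The columns are the terms of the chain, and the rows correspond to vertices of $Q$.
Every displayed map between nonzero spaces is induced by the identity of $V$.
All other vertices and arrows of $Q$ carry zero.

In case (1), take
\[
\begin{array}{c@{\qquad}ccccccccc}
i&0&\to&L_1&\to&V&\to&V&\to&V/L_2\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
j&L_3&\to&V&\to&V&\to&V/L_4&\to&0
\end{array}
\]
In case (2), take
\[
\begin{array}{c@{\qquad}ccccccc}
i&0&\to&0&\to&L_3&\to&L_3\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
j&L_1&\to&V&\to&V&\to&V/L_2\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
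k&L_1&\to&V/L_4&\to&0&\to&0
\end{array}
\]
If $i=k$, place the direct sum of the outer rows at this vertex.
These rows are never both nonzero in one column, so the nonzero spaces and maps are still the displayed ones.
In case (3), take the diagram which matches the orientation:
\[
\setlength{\arraycolsep}{1.5pt}
\begin{array}{ccccc}
0&\to&L_3&\to&L_3\\
\downarrow&&\downarrow&&\downarrow\\
L_1&\to&V&\to&V/L_2\\
\downarrow&&\downarrow&&\downarrow\\
L_1&\to&V/L_4&\to&0
\end{array}
\qquad
\begin{array}{ccccc}
0&\to&L_3&\to&L_3\\
\downarrow&&\downarrow&&\downarrow\\
L_1&\to&V&\to&V/L_2\\
\uparrow&&\uparrow&&\uparrow\\
0&\to&L_4&\to&L_4
\end{array}
\qquad
\begin{array}{ccccc}
L_1&\to&V/L_3&\to&0\\
\uparrow&&\uparrow&&\uparrow\\
L_1&\to&V&\to&V/L_2\\
\downarrow&&\downarrow&&\downarrow\\
L_1&\to&V/L_4&\to&0
\end{array}
\]
Each square commutes, since either its source or its sink is zero, or all four maps are induced by the identity.
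The columns are $\Lambda$-modules: in (1) and (2) all paths of length two act as zero, and in (3) they are modules over the given factor algebra.

In every diagram, the copies of $V$ are linked by identity maps.
Every other nonzero space is attached to a copy of $V$ by an inclusion or a projection, possibly after passing along an identity map, and all four lines occur.
So a morphism $M(\lambda)\to M(\mu)$ is determined by one linear map $g:V\to V$, which preserves $L_1,L_2,L_3$ and sends $K(1,\lambda)$ into $K(1,\mu)$.
The first condition makes $g$ a scalar, and the second makes it zero unless $\lambda=\mu$.
Hence the $M(\lambda)$ are pairwise nonisomorphic bricks, and there are infinitely many of them.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Assume that $\Lambda$ is nonlocal and $n\geq3$.
Then $T_n(\Lambda)$ is $\tau$-tilting finite exactly in the following cases:
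\begin{enumerate}[\rm(a)]
\item $n=4$ and $\Lambda\simeq K\overrightarrow{A_2}$;
\item $n=3$, and $\Lambda$ is Nakayama and has two simple modules;
\item $n=3$, and $\Lambda$ is Nakayama and satisfies $\rad^2\Lambda=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
In cases (a) and (c), finiteness is given by Propositions \ref{four} and \ref{three}.
In case (b), we may assume that $Q$ is a cycle with two arrows $\alpha$ and $\beta$, for otherwise (c) holds.
As in \cite[Lemma 4.5]{AH}, consider the central nilpotent element $\alpha\beta+\beta\alpha$, which generates the ideal $\rad^2\Lambda$.
It acts on every chain as a nilpotent endomorphism, and hence on every brick as zero.
So every brick is a module over $T_3(\Lambda/\rad^2\Lambda)$, and Proposition \ref{three} applies again.

Conversely, let $T_n(\Lambda)$ be $\tau$-tilting finite.
Then $Q$ has no parallel arrows: otherwise the modules $K\rightrightarrows K$ with maps $1$ and $\lambda$, placed in one term of a chain, would give infinitely many bricks.
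Two distinct arrows with a common source or a common target would therefore form a subquiver of type $A_3$.
Its path algebra would be a factor algebra of $\Lambda/\rad^2\Lambda$, contrary to Lemma \ref{lines}(3).
So $Q$ is linearly oriented or an oriented cycle, and $\Lambda$ is Nakayama.

As $\Lambda$ is nonlocal, $Q$ has an arrow, and $n\leq4$ by Lemma \ref{lines}(1).
If $n=4$, then $Q$ has no path of length two by Lemma \ref{lines}(2), which gives (a).
If $n=3$ and $Q$ has two vertices, we have (b).

Finally, let $n=3$ and let $Q$ have at least three vertices.
The ideal $I$ is generated by paths, because in such a quiver any relation is its shortest path times an element invertible in $\Lambda$.
If some path of length two were nonzero in $\Lambda$, then killing all vertices and arrows outside it would give the factor algebra $K\overrightarrow{A_3}$.
Lemma \ref{lines}(3) excludes this, so (c) holds.
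\end{proof}

\begin{remark}
Theorem \ref{main} is the full statement of \cite[Theorem 4]{AH}.
When $Q$ has at least three vertices, \cite[Theorem 4.4]{AH} also records that (c) is equivalent to the representation-finiteness of $T_n(\Lambda)$.
That equivalence is quoted there from \cite[Theorem 6.1]{LS2}, and is neither used nor reproved here.
\end{remark}

\end{document}
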